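# A Short Correctness Proof for Spatial Model Checking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciancia, Latella, Loreti and Massink gave a linear-time model checking procedure for the Spatial Logic for Closure Spaces (SLCS). Their correctness proof translates the spatial *until* operator into a condition on paths, and then matches iterations of the procedure with lengths of shortest escape paths. We prove the same theorem, for the same procedure, from one set identity that each step preserves. Soundness, completeness and the time bound each follow in a few lines, without paths or fixed point theory. We also give a short, independent proof of the path characterisation.

## 1 Introduction

Spatial model checking computes the points of a graph or digital image at which a formula holds. In the logic SLCS [4], the only operator that is not immediate to evaluate is the spatial *until*. A point satisfies $\phi\,\mathcal U\,\psi$ when it belongs to a set of $\phi$-points whose outer boundary consists of $\psi$-points. Although this definition quantifies over all subsets of the space, the main theorem of [4] shows that a backward search evaluates it correctly, in linear time.

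The proof in [4] first relates continuous paths to paths in a graph, and characterises until by the absence of escape paths. Two further inductions then show that a point is deleted at iteration $i$ exactly when its shortest escape path has length $i$.

In this paper we remove all of these steps. The search deletes points from a candidate set $V$ and records points to be visited in a work list. We observe that *the points listed so far are exactly those of a fixed set that lie neither in $V$ nor among the $\psi$-points*. One inclusion shows that no correct answer is deleted and no point is listed twice. The other shows that the output is itself a set of the kind the semantics asks for. The proof is self-contained and allows any finite directed graph and any formula.

**Related work.** The logic, the algorithms and both theorems below are due to Ciancia et al. [4], who also note that no point enters the work list twice. Their journal paper [5] replaces until by a path-based *surrounded* operator, which agrees with it on quasi-discrete spaces. Nenzi et al. [9] adapt the search to a distance-bounded operator, and describe its correctness proof as similar to the one for SLCS. Our step-by-step comparison is with the proof in [4]; we have not made such a comparison with the appendices of [5,9].

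Belmonte et al. [2] express the path-based operator through reachability. To recover the theorem of [4] in this way, or through CTL model checking [1], one still needs the path characterisation and an argument about the particular search. Castelnovo and Miculan [3] treat until as a supremum of predicates with a constrained boundary, which is the reading we use. One could also view it as a greatest fixed point [10] and prove that the search simulates the fixed point iteration. Our argument needs neither translation.

Proving that a deletion procedure preserves every solution and ends with a solution is a standard method, familiar from arc consistency [8] and, dually, Horn satisfiability [6]. We claim no novelty for that method. Our contribution is the reduction of the proof for SLCS to the identity of Lemma 1.

## 2 Closure spaces

**Definition 1.** A *closure space* is a set $X$ with a map $\mathcal C:2^X\to 2^X$ such that $\mathcal C(\emptyset)=\emptyset$, $A\subseteq\mathcal C(A)$ and $\mathcal C(A\cup B)=\mathcal C(A)\cup\mathcal C(B)$ for all $A,B\subseteq X$. The *closure boundary* of $A$ is $\mathcal B^+(A)=\mathcal C(A)\setminus A$.

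The third axiom makes $\mathcal C$ monotone.

## 3 Quasi-discrete closure spaces

We call the elements of a relation $R\subseteq X\times X$ *edges*, and write $\mathit{pre}(x)=\{y\mid (y,x)\in R\}$.

**Definition 2.** A closure space is *quasi-discrete* if, for some relation $R$, its closure operator is
$$\mathcal C_R(A)=A\cup\{x\in X\mid (a,x)\in R\text{ for some }a\in A\}.$$

Equivalent definitions can be found in [7]. Every finite closure space is quasi-discrete: by the axioms, one may take $R=\{(a,x)\mid x\in\mathcal C(\{a\})\}$.

## 4 A Spatial Logic for Closure Spaces

A *closure model* $\mathcal M=((X,\mathcal C),\mathcal V)$ is a closure space with a set $\mathcal V(a)\subseteq X$ for each proposition letter $a$.

### 4.1 Syntax and Semantics of SLCS

**Definition 3.** Formulas are generated by
$$\phi::=a\mid\top\mid\neg\phi\mid\phi\wedge\phi\mid\Diamond\phi\mid\phi\,\mathcal U\,\phi .$$
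We write $\mathcal M,x\models\phi$ for $x\in[\![\phi]\!]$, where
$$[\![a]\!]=\mathcal V(a),\qquad [\![\top]\!]=X,\qquad [\![\neg\phi]\!]=X\setminus[\![\phi]\!],$$
$$[\![\phi\wedge\psi]\!]=[\![\phi]\!]\cap[\![\psi]\!],\qquad [\![\Diamond\phi]\!]=\mathcal C([\![\phi]\!]),$$
$$[\![\phi\,\mathcal U\,\psi]\!]=\bigcup\{A\subseteq[\![\phi]\!]\mid \mathcal B^+(A)\subseteq[\![\psi]\!]\}.$$

Given $P,Q\subseteq X$, call $A$ a *witness* for $(P,Q)$ if $A\subseteq P$ and $\mathcal B^+(A)\subseteq Q$. Thus $[\![\phi\,\mathcal U\,\psi]\!]$ is the union of the witnesses for $([\![\phi]\!],[\![\psi]\!])$. In a quasi-discrete space, Definition 2 says that a set $A\subseteq P$ is a witness exactly when
$$\text{every edge that starts in }A\text{ ends in }A\cup Q.\tag{1}$$

The rest of this section concerns paths, and is not needed for the main theorem.

**Definition 4.** A *path* from $x$ is a map $p:\mathbb N\to X$ with $p(0)=x$ and $p(i+1)\in\mathcal C(\{p(i)\})$ for all $i$.

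This agrees with the definition in [4], which requires $p(B\cup(B+1))\subseteq\mathcal C(p(B))$ for every $B\subseteq\mathbb N$. Taking $B=\{i\}$ gives our condition, and monotonicity gives the converse.

**Theorem 1.** *In any closure model, if $\mathcal M,x\models\phi\,\mathcal U\,\psi$, then $\mathcal M,x\models\phi$ and:*

> (E) *for every path $p$ from $x$ and every $l$ with $p(l)\notin[\![\phi]\!]$, there is $j\in\{1,\dots,l\}$ with $p(j)\in[\![\psi]\!]$.*

*In a quasi-discrete model, finite or infinite, (E) conversely implies $\mathcal M,x\models\phi\,\mathcal U\,\psi$.*

## 5 Model checking SLCS formulas

Fix a finite model $\mathcal M=((X,\mathcal C_R),\mathcal V)$. The procedure of [4] consists of the following two functions, in which the parameter $\mathcal M$ is left implicit.

```
Sat(⊤)     = X
Sat(a)     = 𝒱(a)
Sat(¬ψ)    = X \ Sat(ψ)
Sat(ψ ∧ ξ) = Sat(ψ) ∩ Sat(ξ)
Sat(◇ψ)    = C_R(Sat(ψ))
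Sat(ψ U ξ) = CheckUntil(ψ, ξ)

CheckUntil(ψ, ξ):
    V := Sat(ψ)
    Q := Sat(ξ)
    T := B⁺(V ∪ Q)
    while T ≠ ∅:
        T' := ∅
        for x in T:
            N  := pre(x) ∩ V
            V  := V \ N
            T' := T' ∪ (N \ Q)
        T := T'
    return V
```

In a call of `CheckUntil`, let $P$ be the initial value of $V$, and put $K=\mathcal C_R(P\cup Q)$. A *visit* to $x$ is one execution of the body of the `for` loop. A point is *listed* when it is put in the initial $T$ or added to $T'$. Let $L$ be the set of all points listed so far, whether already visited or not.

Only listed points are visited. Every listed point is visited before the function returns, because $T'$ becomes $T$ and the loop stops only when $T$ is empty.

**Lemma 1.** *After initialisation, and after every visit,*
$$L=K\setminus(V\cup Q).\tag{2}$$

The *size* of a formula is the number of nodes in its syntax tree.

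**Lemma 2.** *On a formula of size $k$, `Sat` terminates in $O(k\cdot(|X|+|R|))$ steps.*

**Theorem 2 (main theorem).** *For every finite quasi-discrete closure model $\mathcal M$, formula $\phi$ and point $x$, we have $x\in\mathtt{Sat}(\phi)$ if and only if $\mathcal M,x\models\phi$.*

**Example 1.** Consider the graph $1\to2\to3\to4$, with $P=\{1,2,3\}$ and $Q=\{2\}$. Here $K=X$, and initially $L=\{4\}$. The visit to $4$ moves $3$ from $V$ to $L$. The visit to $3$ deletes $2$ from $V$ without listing it. Identity (2) still holds, since $2$ remains in $V\cup Q$. The output $\{1\}$ is the greatest witness.

## 6 Conclusions

Identity (2) gives both the correctness and the running time of the SLCS model checker. By Theorem 1, the result also covers the surrounded operator of [5].

The argument does not depend on the order of visits, so a single stack or queue may replace $T$ and $T'$. Moreover, it uses only that $K\supseteq\mathcal C_R(P)$ and that the initial list is $K\setminus(P\cup Q)$. One may therefore take $K=X$ and start from $X\setminus(P\cup Q)$, without computing a boundary.

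## A Proofs

**Proof of Theorem 1** (not used in the other proofs). Put $P=[\![\phi]\!]$ and $Q=[\![\psi]\!]$.

Let $A$ be a witness containing $x$, so that $x\in P$. Let $p$ be a path from $x$ with $p(l)\notin P$. Then $p(l)\notin A$, so the least $j$ with $p(j)\notin A$ lies in $\{1,\dots,l\}$. Since $p(j)\in\mathcal C(\{p(j-1)\})\subseteq\mathcal C(A)$, we get $p(j)\in\mathcal B^+(A)\subseteq Q$.

For the converse, we show that the set $S$ of all points satisfying (E) is a witness. Constant paths with $l=0$ give $S\subseteq P$. To check (1), take an edge $(y,z)$ with $y\in S$ and $z\notin Q$, and a path $p$ from $z$ with $p(l)\notin P$. By (E) for the path $y,p(0),p(1),\dots$, one of $p(0),\dots,p(l)$ lies in $Q$. It is not $p(0)=z$. Hence $z\in S$. ∎

**Proof of Lemma 1.** Initially, (2) is the definition of $\mathcal B^+(P\cup Q)$. A visit removes from $V$ a set $N\subseteq V\subseteq K$. This adds $N\setminus Q$ to the right-hand side, and these are exactly the points that the visit lists. ∎

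**Proof of Lemma 2.** The points listed by a visit were in $V$ just before it, so by (2) they had not been listed earlier. Hence each point is listed, and visited, at most once. Every iteration of the `while` loop makes at least one visit, so the loop terminates.

Store $T$, $T'$, $N$ and the sets $\mathit{pre}(x)$ as lists, and all other sets as bit vectors. A visit to $x$ takes $O(1+|\mathit{pre}(x)|)$ steps, so the loop takes $O(|X|+|R|)$ in total. Building $\mathit{pre}$, and each set operation outside the loop, also takes $O(|X|+|R|)$ steps. Finally, `Sat` is called once for each node of the syntax tree. ∎

**Proof of Theorem 2.** We use induction on $\phi$. Every clause of `Sat` other than until repeats the corresponding clause of Definition 3. For $\phi=\psi\,\mathcal U\,\xi$, the induction hypothesis gives $P=[\![\psi]\!]$ and $Q=[\![\xi]\!]$. Let $W\subseteq P$ be the returned set. It suffices to show that $W$ is a witness for $(P,Q)$ and contains every witness.

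*$W$ is a witness.* Take an edge $(w,x)$ with $w\in W$. Then $x\in K$. A visit to $x$ would have deleted $w$, so $x$ was never visited, and hence never listed. By (2), $x\in W\cup Q$. This proves (1) for $W$.

*Every witness $A$ is contained in $W$.* Initially $A\subseteq P=V$. Suppose that $A\subseteq V$ just before a visit to $x$. As $x$ is listed, (2) gives $x\notin V\cup Q$, and so $x\notin A\cup Q$. By (1), no edge goes from $A$ to $x$. The visit therefore deletes no point of $A$, and $A\subseteq V$ still holds. ∎
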